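\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ma}{\mathcal}
\newcommand{\w}{\mathbf w}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{A threshold for the size of separating hash families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C(N,q,\{w_1,\ldots,w_t\})$ be the largest number of columns in a $q$-ary
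$\{w_1,\ldots,w_t\}$-separating matrix with $N$ rows, where $w_1\le\cdots\le w_t$
and $u=\sum w_i$. Ge, Shangguan and Wang proved that this number is $o(q^2)$ when
$N=u$ and the type is not $\{1,w\}$. We find the exact range of this phenomenon for
every type: for $u\le N\le 2u-2$, the number is $o(q^2)$ if
$N\le\min\{3(u-1)/2,\,2u-2-w_t\}$, and is $\Theta(q^2)$ otherwise. More generally,
let $N=k(u-1)+r$ with $k\ge1$ and $1\le r\le u-1$. We show that the largest
$u$-perfect hash family has size $\Theta(q^{k+1})$ if $2r\ge u$, and size
$o(q^{k+1})$ if $2r\le u-k$. This disproves a conjecture of Ge, Shangguan and Wang
for every $u\ge4$ and every $k$. The construction is a recursion that removes the
density loss from a Behrend-type argument.
\end{abstract}

\section{Introduction}

Separating hash families, defined by Stinson, Wei and Chen \cite{SWC}, include
perfect hash families, frameproof codes and several related objects. Fix a
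\emph{type} $\w=\{w_1,\ldots,w_t\}$, where $t\ge2$ and $1\le w_1\le\cdots\le w_t$,
and put $u=\sum w_i$. An $N\times n$ matrix over $[q]=\{1,\ldots,q\}$ is an
$SHF(N;n,q,\w)$ if, for any disjoint column sets of sizes $w_1,\ldots,w_t$, there is
a row in which no two of these sets share a symbol. The largest possible $n$ is
denoted by $C(N,q,\w)$. If all $w_i$ equal $1$, the matrix is a \emph{$u$-perfect
hash family}, and we write $p_u(N,q)$ for the maximum. Clearly
$p_u(N,q)\le C(N,q,\w)$. In all asymptotic statements $N$ and $\w$ are fixed and
$q\to\infty$.

Blackburn, Etzion, Stinson and Zaverucha \cite{BESZ} proved that
\begin{equation}\label{besz}
 C(N,q,\w)=O\bigl(q^{\lceil N/(u-1)\rceil}\bigr).
\end{equation}
A random construction \cite{Bl} matches this when $(u-1)\mid N$. For the other
lengths, lower bounds with the right exponent were obtained by Shangguan and Ge
\cite{SG} for $N=u\in\{3,4\}$, and by Wei, Zhang and Ge \cite{WZG} for all $N=u$.
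Recently Wei and Ge \cite{WG} proved that
$C(N,q,\w)\ge q^{\lceil N/(u-1)\rceil-o(1)}$ for all parameters.

The exponent is therefore known, and it remains to decide when \eqref{besz} is
attained up to a constant factor. Extending results of \cite{SG}, Ge, Shangguan and
Wang \cite[Theorem 4.1]{GSW} showed that
\begin{equation}\label{gsw}
 C(u,q,\w)=o(q^2)\quad\text{unless $\w$ has the form }\{1,w\}.
\end{equation}
They also proposed the following conjecture, which to our knowledge has been settled
only for $N\le u$.

\begin{conjecture}[{\cite[Conjecture 7.2]{GSW}}]\label{conj}
If $u\ge3$ and $(u-1)\nmid N$, then $p_u(N,q)=o(q^{\lceil N/(u-1)\rceil})$.
\end{conjecture}

Our first theorem gives the final form of \eqref{gsw}. It covers every type and
every length for which the exponent is two.

\begin{theorem}\label{main1}
Let $u\le N\le2u-2$. Then
\[
 C(N,q,\w)=
 \begin{cases}
  o(q^2)&\text{if }N\le\min\{\frac32(u-1),\ 2u-2-w_t\},\\
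  \Theta(q^2)&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

Our second theorem concerns all exponents.

\begin{theorem}\label{main2}
Let $N=k(u-1)+r$, where $k\ge1$ and $1\le r\le u-1$.
\begin{itemize}
\item[(a)] If $2r\ge u$, then $C(N,q,\w)=\Theta(q^{k+1})$ for every type $\w$.
\item[(b)] If $2r\le u-k$, then $p_u(N,q)=o(q^{k+1})$.
\item[(c)] If $r\le\min\{\lfloor u/2\rfloor,u-w_t\}-k$, then
$C(N,q,\w)=o(q^{k+1})$.
\end{itemize}
\end{theorem}

These theorems go beyond the earlier results in three ways.
\begin{itemize}
\item Firstly, Conjecture \ref{conj} fails whenever $u/2\le r\le u-2$. The smallest
counterexample is $p_4(5,q)=\Theta(q^2)$. In this range the $o(1)$ in the exponent
of \cite{WG} disappears.
\item Secondly, the bound \eqref{gsw} extends from the single length $N=u$ to its
full range. For example, $C(N,q,\{w,w\})=o(q^2)$ if and only if $N\le3w-2$.
\item Thirdly, savings of the same kind occur at every exponent. For example,
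$p_4(7,q)=o(q^3)$, while $p_4(8,q)=\Theta(q^3)$.
\end{itemize}
For perfect hash families with $k\ge2$, at most $\lfloor k/2\rfloor$ values of $r$
remain undecided. We show at the end that they would be settled by a
polynomial upper bound on Ruzsa--Szemer\'edi graphs that is at present open.

Here is the idea of the construction, with $K=k+1$. Behrend's argument \cite{Be}
keeps a single class of a coloring, and so loses more than a constant factor. We
keep almost all classes. We show that if certain words of a forbidden configuration
have the same color, then they are equal, whatever the colors of the other words
are. The color of each block of a codeword is then prescribed by the preceding
blocks. Equality spreads from block to block, and only the first block costs a
constant factor. This works because the classes have more than $q^K$ words, so that
the color can be hidden from any $K$ coordinates.

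The coloring comes from rigidity theory. We use positive semidefinite stresses,
as introduced by Connelly \cite{Co}, and the orthogonal representations of Lov\'asz,
Saks and Schrijver \cite{LSS}. Connelly, Gortler and Theran \cite{CGT} obtained
stresses on an open set of frameworks from such representations by comparing
dimensions, and Theorem \ref{stress} is a variant of their result. Minimal dense
collision multigraphs were used for hash families in \cite{WG}. Totally real number
fields appear in several recent constructions, such as \cite{BSSZ}. Here their
embeddings let one coloring serve all configurations.

The paper is arranged as follows. Section 2 collects the tools, and Section 3 proves
the upper bounds. Section 4 constructs stresses, Section 5 turns them into codes, and
Section 6 deduces the lower bounds. Section 7 discusses the remaining cases.

\section{Preliminaries}

\subsection{Codes and patterns}

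We regard the columns of a hash family as the words of a code $X\subseteq[q]^N$, and
write $x_S$ for the restriction of $x$ to $S\subseteq[N]$. A code is
\emph{$K$-determined} if no two distinct words agree in $K$ coordinates.

A \emph{pattern} is a loopless multigraph $G=(V,E)$ whose edges are distinct
elements of $[N]$. We write $E(v)$ for the set of edges at $v$. Two edges are
\emph{disjoint} if they have no common endpoint. A \emph{realization} of $G$ in $X$
is a family $(y^v)_{v\in V}$ of codewords, not necessarily distinct, such that
$y^v_e=y^{v'}_e$ for every edge $e=vv'$. Thus $X$ fails to be $\w$-separating
exactly when some pattern with $N$ edges, properly colored with classes of sizes
$w_1,\ldots,w_t$, has a realization by distinct words.

The next lemma is a form of the Johnson-type bound of \cite{SG}. Let $\w^-$ be
obtained from $\w$ by decreasing $w_t$ by one, and deleting it if it becomes zero.

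\begin{lemma}\label{johnson}
Let $u\ge3$, let $X$ be $\w$-separating and let $S\subseteq[N]$. At most
$C(N-|S|,q,\w^-)$ codewords have a restriction to $S$ that is shared by $u$ or more
codewords.
\end{lemma}

\begin{proof}
Suppose that some sets of such words, of sizes $w_1,\ldots,w_{t-1},w_t-1$, are not
separated outside $S$. Add to the last set a new word that agrees on $S$ with a
member of the first set. The resulting sets are not separated at all.
\end{proof}

\subsection{Orthogonal representations}

\begin{lemma}[Lov\'asz, Saks and Schrijver {\cite[Theorem 1.1]{LSS}}]\label{lss}
Let $\Gamma$ be a $\kappa$-connected graph on $n>\kappa$ vertices. One can assign
vectors in $\R^{n-\kappa}$ to the vertices so that any $n-\kappa$ of them are
linearly independent, and distinct nonadjacent vertices receive orthogonal vectors.
\end{lemma}

The Gram matrix of these vectors is positive semidefinite, and its principal
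submatrices of order $n-\kappa$ are positive definite. Its kernel is the column
space of an $n\times\kappa$ matrix in which any $\kappa$ rows are independent.

Dimensions below are those of real semialgebraic sets. The skew-symmetric
$\kappa\times\kappa$ matrices of a given rank $\rho$, necessarily even, form a
manifold of dimension
\[
 \psi(\rho)=\rho\kappa-\rho(\rho+1)/2 .
\]
Identify skew-symmetric matrices with $\bigwedge^2\R^\kappa$. The tangent space of
this manifold at a matrix with image $R$ is then $R\wedge\R^\kappa$.

\subsection{A regularity lemma}

Let $f:\Theta\times[q]^h\to[0,1]$ with $\Theta$ finite, and let $\ma P$ be a
partition of $[q]$. Define $f^{\ma P}(\omega,\cdot)$ by averaging $f(\omega,\cdot)$
over each box of $\ma P^h$. All expectations are uniform. The following lemma uses
the standard energy increments of \cite{AFKS,FK}.

\begin{lemma}\label{reg}
For all $m$, $\eta>0$ and $\tau:\mathbb N\to(0,1)$ there is $M_0$ with the following
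property. Given $m$ functions as above, there are a partition $\ma P$ with
$M\le M_0$ parts and a refinement $\ma Q$ such that each function $f$ satisfies
\begin{itemize}
\item[(a)] $\E(f^{\ma Q}-f^{\ma P})^2\le\eta$;
\item[(b)] if $h=1$, then
$\E_\omega|\E_\xi(f-f^{\ma Q})(\omega,\xi)\phi(\xi)|\le\tau(M)$ for all
$\phi:[q]\to[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
The energy $\sum_f\E(f^{\ma Q})^2$ is at most $m$ and does not decrease under
refinement. Start with $\ma Q=\ma P$ trivial. If (b) fails, then by convexity it
fails for the indicator of a set. Refining $\ma Q$ by that set raises the energy by
at least $\tau(M)^2$. So (b) holds after at most $m/\tau(M)^2$ steps. If (a) now
fails, replace $\ma P$ by $\ma Q$ and repeat. This happens at most $m/\eta$ times.
\end{proof}

Let $X$ be $K$-determined, and let $f$ be the indicator of its projection on $K$
coordinates, of which the last $h$ are averaged. Apply Lemma \ref{reg} with
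$\eta=\theta^{2K+6}$. Let $y\in X$ have projection $(\omega,\xi)$, and let $P$ be the
box of $\ma P^h$ containing $\xi$. Call $y$ \emph{good for $f$} if
\[
 |P|\ge\theta(q/M)^h,\qquad f^{\ma P}(\omega,\xi)\ge\theta,\qquad
 \E_{\zeta\in P}|f^{\ma Q}-f^{\ma P}|(\omega,\zeta)\le\theta^{K+2}.
\]
The projection is injective. Hence each condition fails for at most $\theta q^K$
codewords, the last by (a) and Markov's inequality.

\section{An upper bound for $SHF(k(u-1)+r;n,q,\w)$}

In this section $K=k+1$, and we prove the upper bounds in Theorems \ref{main1} and
\ref{main2}. For a $k$-set $A$, a coordinate $b\notin A$ and $y\in X$, put
\[
 S_{A,b}(y)=\{x_b:x\in X,\ x_A=y_A\}.
\]
In the next two lemmas, $X$ is $K$-determined and $|X|\ge\eps q^K$. The coordinates
$c,b_1,\ldots,b_k$ are distinct, and $A_j$ is a $k$-set avoiding $c$ and $b_j$.

\begin{lemma}\label{connect}
There is $\delta(\eps)>0$ such that at least $\delta(\eps)q^{2k+1}$ pairs
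$(y,z)\in X^2$ satisfy $y_c=z_c$ and $z_{b_j}\in S_{A_j,b_j}(y)$ for all $j$.
\end{lemma}

\begin{proof}
Let $f_j$ be the indicator of the projection on $(A_j,b_j)$, with $b_j$ averaged.
Let $g$ be the indicator of the projection on $(c,b_1,\ldots,b_k)$, with all $b_j$
averaged. Apply Lemma \ref{reg} with $\theta=\eps/(6K)$ and
$\tau(M)=\eps\theta^{k+2}/(8kM^{k+1})$. At least $\eps q^K/2$ codewords are good for
all these functions.

Let $P(y)$ be the box containing $(y_{b_1},\ldots,y_{b_k})$. The number of partners
$z$ of $y$ is at least $q^kI(y)$, where
\[
 I(y)=\E_{\xi\in[q]^k}\,1_{P(y)}(\xi)\,g(y_c,\xi)\prod_jf_j(y_{A_j},\xi_j).
\]
Define $I'(y)$ in the same way with $f_j^{\ma Q}$ in place of $f_j$. Changing one
factor at a time gives
\[
 |I(y)-I'(y)|\le\sum_j\sum_{P\in\ma P}\E_{(\xi_i)_{i\ne j}}
 \Bigl|\E_{\xi_j}1_P(\xi_j)g(y_c,\xi)(f_j-f_j^{\ma Q})(y_{A_j},\xi_j)\Bigr|.
\]
The map $y\mapsto(y_c,y_{A_j})$ is injective. So Lemma \ref{reg}(b), applied for
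each fixed $y_c$ and $(\xi_i)_{i\ne j}$, gives
$\sum_y|I(y)-I'(y)|\le kM\tau(M)q^K$.

Replacing $g$ by $g^{\ma Q}$ does not change $I'(y)$. For good $y$, replacing next
every $\ma Q$ by $\ma P$ shows that
\[
 I'(y)\ge\theta M^{-k}(\theta^{k+1}-K\theta^{k+3})\ge\theta^{k+2}/(2M^k).
\]
Therefore $\sum_yI(y)\ge\eps\theta^{k+2}q^K/(8M_0^k)$.
\end{proof}

\begin{lemma}\label{ears}
For $1\le i\le m$, let $B_i,B_i'$ be $k$-sets and $d_i$ a coordinate, with
$d_i\notin B_i\cup B_i'$ and $c\notin B_i'$. There is $\beta=\beta(\eps,k,m)>0$ such
that, for large $q$, some $y,z\in X$ satisfy
\[
 y_c=z_c,\qquad z_{b_j}\in S_{A_j,b_j}(y)\setminus\{y_{b_j}\},\qquad
 |S_{B_i,d_i}(y)\cap S_{B_i',d_i}(z)|\ge\beta q
\]
for all $i$ and $j$.
\end{lemma}

\begin{proof}
Let $f_i,f_i'$ be the indicators of the projections on $(B_i,d_i)$ and $(B_i',d_i)$,
with $d_i$ averaged. Apply Lemma \ref{reg} with $\theta=\eps/(12m+2)$, and with
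$\tau$ so small that
\[
 4mM\theta^{-3}\tau(M)\le\delta(\eps/(2M^m))/2 .
\]
There are cells $P_i\in\ma P$ and a set $X'$ of at least $\eps q^K/(2M^m)$
codewords, good for all these functions, such that $y_{d_i}\in P_i$ for all
$y\in X'$. For $y,z\in X'$ we have
\[
 \E_\xi1_{P_i}(\xi)f_i(y_{B_i},\xi)(f_i')^{\ma Q}(z_{B_i'},\xi)
 \ge\frac\theta M(\theta^2-\theta^{K+2})\ge\frac{\theta^3}{2M}.
\]
Fix $y$. The words $z$ with $z_c=y_c$ have distinct restrictions to $B_i'$. By Lemma
\ref{reg}(b), replacing $(f_i')^{\ma Q}$ by $f_i'$ changes the left side by more than
$\theta^3/(4M)$ for at most $4M\theta^{-3}\tau(M)q^k$ of them.

Take $\beta=\theta^3/(4M_0)$. Then the intersection conditions exclude at most half
of the number of pairs that Lemma \ref{connect} guarantees in $X'$. At most
$kq^{2k}$ further pairs have $z_{b_j}=y_{b_j}$ for some $j$. For large $q$ a pair
remains.
\end{proof}

Let $G_\w$ be the complete multipartite graph with parts of sizes $w_1,\ldots,w_t$.

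\begin{lemma}\label{embed}
Let $h\in\{0,k\}$ and $m=r+k-1-h$, where $r\ge1$. Suppose that $G_\w$ has a matching
with $m+1$ edges, and that one of its edges has $h$ common neighbors outside the
matching. Then every $K$-determined $\w$-separating code of length $N=k(u-1)+r$ has
size $o(q^K)$.
\end{lemma}

\begin{proof}
Call the special edge $vv'$. Each other edge of the matching can be labelled
$s_is_i'$ so that $s_i$ is adjacent to $v$ and $s_i'$ is adjacent to $v'$. We build a
pattern on the vertices of $G_\w$ as follows.
\begin{itemize}
\item Join $v$ to $v'$ by one edge $c$.
\item Join the $j$th common neighbor to $v$ by a $k$-set $A_j$ of edges, and to $v'$
by one edge $b_j$.
\item Join $s_i$ to $v$ by a $k$-set $B_i$, join $s_i'$ to $v'$ by a $k$-set $B_i'$,
and join $s_i$ to $s_i'$ by one edge $d_i$.
\item Join each remaining vertex by $k$ edges to $v$ or $v'$, choosing one that lies
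in a different part.
\end{itemize}
The number of edges is $1+h(k+1)+m(2k+1)+k(u-2-h-2m)=N$.

Suppose that the code has at least $\eps q^K$ words. Set aside the $O(q^k)$ words
that have a restriction to some $k$-set shared by fewer than $u$ words. Apply Lemma
\ref{ears} to the rest, with arbitrary admissible $A_j,b_j$ if $h=0$. Place $y$ at
$v$ and $z$ at $v'$.

If $h=k$, the lemma supplies words for the common neighbors. They differ from $y$
because $z_{b_j}\ne y_{b_j}$. They differ from $z$ and from each other, since
otherwise one of them would agree with $y$ in $K$ coordinates.

For $s_i,s_i'$ there are $\beta q$ choices of the common symbol at $d_i$. Only
$O(1)$ choices repeat an earlier word, and at most one gives the same word twice.
Finally, each remaining vertex has at least $u$ candidates in the original code. So
the pattern has a realization by distinct words, a contradiction.
\end{proof}

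\begin{proof}[\textbf{Proof of the upper bounds}]
We must treat the hypotheses of Theorem \ref{main2}(b) and (c), and the first case
of Theorem \ref{main1}, which reads
\begin{equation}\label{kone}
 k=1,\qquad r\le\min\{(u-1)/2,\ u-1-w_t\}.
\end{equation}
Each of them implies $u\ge3$ and is preserved when $(\w,r)$ is replaced by
$(\w^-,r-1)$. This replacement changes $N$ to $N-K$. We use induction on $r$,
starting from \eqref{besz} for $r=0$.

Apply Lemma \ref{johnson} to each $K$-set. After deleting $o(q^K)$ words, each word
agrees in $K$ coordinates with $O(1)$ others. So a constant fraction of the remaining
words form a $K$-determined code, and it suffices to check the hypothesis of Lemma
\ref{embed}.

For (b), take $h=k$; we need $2r+k\le u$ vertices. For (c), take $h=0$ and recall
that $G_\w$ has matching number $\min\{\lfloor u/2\rfloor,u-w_t\}$. The only case of
\eqref{kone} not covered by (c) is $u=2r+1$ with $w_t\le r$. There we take $h=1$ and
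use a triangle meeting the three largest parts. Every part has at most $r-1$ of the
other $2r-2$ vertices, so these have a perfect matching.
\end{proof}

\section{Patterns which carry positive stresses}

Fix $K\ge2$ and put $\kappa=K+1$. Let $G=(V,E)$ be a connected pattern with a root
$v_0$. Let $V_1,\ldots,V_s$, where $s\ge1$, be disjoint vertex sets of size at least
two, called \emph{cores}. Let $E_i$ be the set of edges meeting $V_i$.

For $L\in\R^{E\times\kappa}$, write $\ell_e\in\R^\kappa$ for its rows and $L_i$ for
the submatrix with rows in $E_i$. Let $\ma L$ be the open set of all $L$ such that,
for each $i$, any $\kappa$ rows of $L_i$ are independent. A \emph{motion} of $L$ is a
family $A=(A_v)_{v\in V}$ of skew-symmetric matrices with $A_{v_0}=0$ and
\[
 (A_v-A_{v'})\ell_e=0\quad\text{for every edge }e=vv'.
\]
These are the infinitesimal motions of rigid bodies pinned together at the points
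$\ell_e$.

\begin{definition}
The pattern $G$ is \emph{framed} by its cores if the following hold.
\begin{itemize}
\item[(F1)] Every core vertex has degree at least $\kappa$. Every other vertex has
degree $K$, and all its neighbors lie in one core. Two cores are joined by $0$ or $K$
edges, and the joined pairs form a tree on the cores.
\item[(F2)] For each joined pair, fix a spanning star on the $K$-set $E_i\cap E_j$.
Let $\Gamma_i$ be the graph on $E_i$ in which two elements are adjacent if they have
a common endpoint in $G$ or are adjacent in one of these stars. Then $|E_i|>\kappa$
and $\Gamma_i$ is $\kappa$-connected.
\item[(F3)] The set of pairs $(L,A)$, where $L\in\ma L$ and $A\ne0$ is a motion of
$L$, has dimension less than $\kappa|E|$.
\end{itemize}
A \emph{stress} of $L\in\ma L$ is a family of symmetric $E_i\times E_i$ matrices
$\Omega_i$ with $\Omega_iL_i=0$, such that $\sum_i\Omega_i$ vanishes at every pair of
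disjoint edges. Here the matrices are padded with zeros. The stress is
\emph{positive} if each $\Omega_i$ is positive semidefinite and its kernel is the
column space of $L_i$.
\end{definition}

\begin{example}
For $p_4(5,q)$ we have $K=2$, and the relevant pattern is $K_4$ minus an edge. Label
its edges $1=yz$, $2=yx$, $3=xz$, $4=yx'$ and $5=x'z$. The only core is $\{y,z\}$. A
positive stress is the Gram matrix of five pairwise independent vectors in the plane
with $a_2\perp a_5$ and $a_3\perp a_4$. Five such directions admit a suitable inner
product when the pairs $\{a_2,a_5\}$ and $\{a_3,a_4\}$ interlace, which is an open
condition.
\end{example}

\begin{theorem}\label{stress}
If $G$ is framed, then every $L$ in some nonempty open subset of $\ma L$ has a
positive stress.
\end{theorem}

\begin{proof}
\emph{Step 1: one positive stress.} Apply Lemma \ref{lss} to each $\Gamma_i$, and
obtain a Gram matrix $\Omega_i$ and a kernel matrix $L_i$. We may assume that
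$\Omega_i$ is nonzero at every pair of disjoint edges that are adjacent in a star.
To see this, take a $\kappa$-set $T\subseteq E(v)$ with $v\in V_i$, and perturb the
entries in question. They lie outside $T\times T$. The block on $E_i\setminus T$
stays positive definite, so we can redefine the block on $T$ to make the Schur
complement zero. For a small perturbation, all required properties persist.

Now proceed outward in the tree of cores. Let $V_j$ be a child of $V_i$, and let $e$
be the center of their star. For each $f\in E_i\cap E_j$ disjoint from $e$, multiply
row and column $f$ of $\Omega_j$ by $-\Omega_i(e,f)/\Omega_j(e,f)$, and divide row
$f$ of $L_j$ by the same number. Then multiply $L_j$ on the right by an invertible
matrix so that it agrees with $L_i$ on $E_i\cap E_j$. This is possible because these
$K$ rows are independent in both matrices. We obtain some $L^0\in\ma L$ with a
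positive stress $\Omega^0$.

\emph{Step 2: the equations for a stress.} Let $\Pi$ be the set of pairs of disjoint
edges that lie in a common $E_i$. The tuples $(L,\Omega_1,\ldots,\Omega_s)$, with
$L\in\ma L$, $\Omega_i$ symmetric and $\Omega_iL_i=0$, form a vector bundle $\ma B$
over $\ma L$. Let $n_0$ be its fiber dimension. Define $\Psi:\ma B\to\R^\Pi$ by
taking the entries of $\sum\Omega_i$ on $\Pi$, so that the stresses form
$\Psi^{-1}(0)$. On the fiber over $L$, the map $\Psi$ is linear. Let $\ma Z(L)$ be
the orthogonal complement of the image of this fiber, regarded as a space of
symmetric matrices supported on $\Pi$.

We use an elementary fact. Suppose that vectors $\ell_e$ are independent or span
$\R^\kappa$, and that $\langle\ell_e,b_f\rangle+\langle b_e,\ell_f\rangle=0$ for all
$e,f$. Then $b_e=A\ell_e$ for some skew-symmetric $A$. In the independent case,
extend the $\ell_e$ to a basis and define $A$ as an alternating form. In the spanning
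case, do this for a basis chosen among them, and note that each $b_f-A\ell_f$ is
orthogonal to that basis.

Let $Z\in\ma Z(L)$. Its block $Z_i$ on $E_i$ is orthogonal to all symmetric $\Omega$
with $\Omega L_i=0$. Hence, for some matrix $B_i$,
\begin{equation}\label{Z}
 Z_i=L_iB_i^T+B_iL_i^T .
\end{equation}
For joined cores, the fact applies to the rows of $B_i-B_j$ on $E_i\cap E_j$. Adding
$L_jA$ to $B_j$, with $A$ skew-symmetric, does not affect \eqref{Z}. Working outward
in the tree, we may thus assume that all $B_i$ are restrictions of one matrix $B$,
with rows $b_e$.

Since $Z$ vanishes on $E(v)\times E(v)$, the fact gives a skew-symmetric $A_v$ with
$b_e=A_v\ell_e$ for $e\in E(v)$. Subtracting $A_{v_0}$ yields a motion, from which
$Z$ is recovered linearly by \eqref{Z}. So $\dim\ma Z(L)$ is at most the dimension of
the space of motions. Put $\ma L_j=\{L:\dim\ma Z(L)=j\}$. By (F3), every nonempty
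$\ma L_j$ with $j\ge1$ satisfies $\dim\ma L_j+j<\kappa|E|$. Therefore the stresses
over $\ma L_j$ form a set of dimension
\begin{equation}\label{bad}
 \dim\ma L_j+n_0-|\Pi|+j<\kappa|E|+n_0-|\Pi| .
\end{equation}

\emph{Step 3: perturbation.} We claim that $\Psi$ is a submersion at
$(L,\Omega)=(L^0,\Omega^0)$. Let $Z$ be orthogonal to the image of its differential.
Then $Z\in\ma Z(L)$, so we have a matrix $B$ as above. Take a tangent vector of
$\ma B$ with $\dot L=B$. It satisfies $\dot\Omega_iL_i=-\Omega_iB_i$, and so
\[
 0=\sum_i\tr(Z_i\dot\Omega_i)=-2\sum_i\tr(B_i^T\Omega_iB_i).
\]
Positivity gives $B_i=L_iM_i$ for some $M_i$, whence $Z_i=L_i(M_i+M_i^T)L_i^T$. For
$v\in V_i$, this matrix vanishes on $E(v)\times E(v)$, and the vectors $\ell_e$ with
$e\in E(v)$ span $\R^\kappa$. Thus $M_i+M_i^T=0$ and $Z=0$, which proves the claim.

Near $(L^0,\Omega^0)$, the stresses therefore form a manifold of dimension
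$\kappa|E|+n_0-|\Pi|$. They are all positive, since positivity is an open condition
in $\ma B$. By \eqref{bad}, one of them lies over some $L^1\in\ma L_0$. Near $L^1$
the map $\Psi$ is surjective on each fiber, so its kernel varies continuously. Hence
every $L$ near $L^1$ has a positive stress.
\end{proof}

We need two families of framed patterns. Call a pattern \emph{dense} if
$|E|>(K-\frac12)(|V|-1)$. Call it \emph{critical} if it is dense and no proper
nonempty induced subpattern is dense.

\begin{lemma}\label{critical}
Every critical pattern with at least three vertices is framed.
\end{lemma}

\begin{proof}
Subtracting the edges inside the parts shows that, for every partition of $V$ into
$p\ge2$ parts,
\begin{equation}\label{part}
 \text{the number of crossing edges exceeds }(K-\tfrac12)(p-1).
\end{equation}
Thus every cut has at least $K$ edges. Also, $G$ has no cut vertex, because two
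non-dense patterns glued at a vertex form a non-dense pattern.

\emph{(F1).} Consider two distinct cuts with exactly $K$ edges. By \eqref{part},
their common refinement has three parts rather than four, and the cuts share no
edge. So the $K$-edge cuts form a cross-free family, which is represented by a tree
\cite{EG}. The nodes of this tree carry blocks that partition $V$, and its edges
correspond to the $K$-edge cuts.

Since the cuts are edge-disjoint, adjacent blocks are joined by exactly $K$ edges,
and nonadjacent blocks by none. In particular all blocks are nonempty. A one-vertex
block is a leaf, since there is no cut vertex, and each vertex of degree $K$ is such
a block. Take the other blocks as cores. There is at least one, because $|V|\ge3$.

\emph{(F2).} Two vertices share at most $K-1$ edges, so $|E_i|\ge\kappa+2$. Suppose
that deleting a set $T$ of at most $K$ elements splits $\Gamma_i$ into two nonempty
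sides with no adjacency between them. Each vertex of $V_i$ retains an edge, and all
its remaining edges are on one side. This partitions $V_i$ into nonempty sets $V'$
and $V''$.

Let $a$ edges join $V'$ to $V''$. Let $b$ branches of the tree at $V_i$ have edges
to both $V'$ and $V''$. The $a$ edges lie in $T$. The $K$ edges leading to a branch
are connected in $\Gamma_i$, so each of the $b$ branches also contributes an element
to $T$. Hence $a+b\le K$.

Make these $b$ branches separate parts, and attach each other branch to the set $V'$
or $V''$ that it meets. Then \eqref{part} gives $a+Kb>(K-\frac12)(b+1)$, that is,
$a+b/2>K-\frac12$. It follows that $b=0$ and $a=K$. This is a $K$-edge cut splitting
the block $V_i$, which is impossible.

\emph{(F3).} Fix the ranks $\rho_e=\rank(A_v-A_{v'})$ for all edges $e=vv'$. For a
given $A$, the matrix $L$ lies in a subspace of codimension $\sum\rho_e$. The motion
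$A$ is determined by its differences along a spanning tree $T$, which we choose to
minimize $\sum_T\rho_e$. Since ranks are even, $\psi(\rho)\le(K-\frac12)\rho$.

Let $p_j$ be the number of components of the spanning subgraph with edge set
$\{e:\rho_e<j\}$. We have $p_1\ge2$, because $A\ne0$. By \eqref{part}, the possible
$A$ form a set of dimension at most
\[
 (K-\tfrac12)\sum_{e\in T}\rho_e=(K-\tfrac12)\sum_{j\ge1}(p_j-1)
 <\sum_{j\ge1}|\{e:\rho_e\ge j\}|=\sum_e\rho_e .\qedhere
\]
\end{proof}

The second family is needed only for types with $w_t>u/2$. Let $H$ be a simple graph
with vertex partition $U\cup W$, where $U\ne\emptyset$ and $W$ is independent. Call
$H$ \emph{heavy} if it has more than $2(|U|-1)+|W|$ edges. Call a heavy graph
\emph{minimal} if no proper induced subgraph meeting $U$ is heavy. Let $H^D$ be
obtained by replacing each edge by $D$ parallel edges.

\begin{lemma}\label{heavy}
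If $H$ is a minimal heavy graph and $D$ is even and sufficiently large, then $H^D$ is
framed for $K=2D$.
\end{lemma}

\begin{proof}
Since $H$ is simple, $|U|\ge2$. Consider a partition of its vertices into $p$ parts
meeting $U$ and $p'$ singletons from $W$, where $p+p'\ge2$. By minimality,
\begin{equation}\label{part2}
 \text{the number of crossing edges is at least }2(p-1)+p'+1 .
\end{equation}
So the vertices of $W$ have degree at least two, and every cut splitting $U$ has at
least three edges. Take as the only core the vertices of degree at least three in
$H$. Then (F1) holds. Deleting $2D$ edges of $H^D$ destroys at most two edges of $H$,
so $U$ stays inside one component. Every remaining edge meets $U$, and (F2) follows.

It remains to prove (F3). From now on, edges are those of $H$, and implied constants
depend only on $H$. Let $(L,A)$ be as in (F3). For $e=vv'$, put $M_e=A_v-A_{v'}$,
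where $v'$ is the endpoint in $W$ if there is one. Put $R_e=\im M_e$,
$\rho_e=\dim R_e$ and $\rho=\max\rho_e>0$.

The space $R_e$ is orthogonal to the $D$ rows of $L$ belonging to $e$. Since
$\kappa=2D+1$ and $D$ is even, we get $\rho_e\le D$, and $\dim(R_e\cap R_f)\le1$ for
$e\ne f$. Say that $e$ and $f$ \emph{touch} if this dimension is $1$. Factoring
$M_e-M_f$ through $R_e\oplus R_f$ shows that
\begin{equation}\label{touch}
 \rank(M_e-M_f)\ge\rho_e+\rho_f-2\dim(R_e\cap R_f).
\end{equation}
In particular, this rank is at least $\rho_e$. So some two vertices $v,v'\in U$
satisfy $\rank(A_v-A_{v'})\ge\rho$.

Fix the ranks $\rho_e$ and the touching pairs, and let $\ma A$ be the set of all $A$
that occur. Given $A$, the matrix $L$ lies in a subspace of codimension
$D\sum\rho_e$. We must therefore prove that
\begin{equation}\label{goal}
 \dim\ma A<D\sum_e\rho_e .
\end{equation}
We say that $\rho$ is \emph{small} if $\rho\le\sqrt D$, and \emph{large} otherwise.
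Give each edge the weight $c_e=\rho_e$ in the small case, and
$c_e=D\rho_e-\rho_e^2/2$ in the large case.

\emph{A merging process.} For $x\in W$, order the edges at $x$ by weight, as
$c_1\le\cdots\le c_d$, and put $c_{d+1}=\infty$. Let $\epsilon(m)=1$ if $\rho$ is
small and two of the first $m$ edges touch. Let $\epsilon(m)=0$ otherwise. Take the
least $m\ge2$ such that
\[
 \lambda_x:=\frac{c_1+\cdots+c_m-2\epsilon(m)}{m-1}\le c_{m+1}.
\]
We claim that $\lambda_x\ge c_m$. For $m=2$, this holds because touching edges have
rank at least two. For $m>2$, minimality gives
$c_1+\cdots+c_{m-1}-2\epsilon(m-1)>(m-2)c_m$. This suffices in the large case. In the
small case both sides are even, so they differ by at least two, and the claim again
follows.

Let $J_x$ consist of the first $m$ edges at $x$, and put $\epsilon_x=\epsilon(m)$.
Divide the edges into \emph{items}: the stars $J_x$, of level $\lambda_x$, and the
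other single edges $e$, of level $c_e$. Insert the items in increasing order of
level, with stars first in case of a tie. For an item of level $\lambda$, let $\mu$
be the resulting drop in the number of components meeting $U$. Put
$\Lambda=\sum\lambda\mu$, summed over all items. Let $\lambda^*$ be the level of the
last item with $\mu>0$.

For $0\le\lambda<\lambda^*$, apply \eqref{part2} to the components formed by the
items of level at most $\lambda$. Here $p'$ is the number of stars not yet inserted,
and all crossing edges belong to items not yet inserted. Integrating over $\lambda$
gives
\begin{equation}\label{greedy}
 2\Lambda+\lambda^*\le\sum_{e\text{ single}}c_e+\sum_x(|J_x|-1)\lambda_x
 =\sum_ec_e-2\sum_x\epsilon_x .
\end{equation}
The edges of weight at most $\lambda^*$ connect $U$. By subadditivity of rank, one of
them has $\rho_e\ge\rho/|V|$. Hence $\lambda^*\ge\rho/|V|$ in the small case, and
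$\lambda^*\ge D^{3/2}/(2|V|)$ in the large case.

\emph{The small case.} Follow the sum $S$ of the spaces $R_e$ as edges are inserted.
At all times $S$ contains the image of $A_v-A_{v'}$ for $v,v'$ in the same component.
A single edge increases $\dim S$ by at most $\lambda\mu$. A star whose ends lie in
distinct components increases it by at most
$\sum_{J_x}\rho_e-\epsilon_x=\lambda_x\mu+\epsilon_x$.

In any other star, first insert two edges that end in the same component. By
\eqref{touch}, they increase $\dim S$ by at most $\epsilon_x$. The remaining edges
then increase it by at most $\lambda_x\mu$. So finally
$\dim S\le\Lambda+\sum\epsilon_x$, and \eqref{greedy} gives
$2\dim S\le\sum\rho_e-\lambda^*$. All $A_v$ lie in $\bigwedge^2S$, and
$\dim S=O(\rho)$. Choosing $S$ and then $A$, we obtain
\[
 \dim\ma A\le\kappa\dim S+O(\rho^2)\le D\sum\rho_e-D\rho/|V|+O(\rho^2).
\]
Since $\rho\le\sqrt D$, this proves \eqref{goal} for large $D$.

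\emph{The large case.} Reveal the matrices $M_e$ in the order of insertion and count
parameters. An edge inside a component costs nothing. Any edge costs at most
$\psi(\rho_e)=2c_e+\rho_e^2/2+O(D)$.

Suppose that two edges $e,f$ of a star end in the same component, so that $M_e-M_f$
is already known. Tangent vectors to the set of possible $M_e$ lie in
\[
 (R_e\wedge\R^\kappa)\cap(R_f\wedge\R^\kappa)
 =R_e\wedge R_f+(R_e\cap R_f)\wedge\R^\kappa .
\]
So the two edges together cost at most
$\rho_e\rho_f+\kappa\le(\rho_e^2+\rho_f^2)/2+O(D)$.

Distinguishing the same three kinds of item as before, we see that every item costs
at most $2\lambda\mu+\sum\rho_e^2/2+O(D)$, where the sum runs over its edges. By
\eqref{greedy},
\[
 \dim\ma A\le2\Lambda+\sum\rho_e^2/2+O(D)\le D\sum\rho_e-\lambda^*+O(D).
\]
Since $\lambda^*\ge D^{3/2}/(2|V|)$, this proves \eqref{goal} for large $D$.
\end{proof}

\section{Large codes in which framed patterns collapse}

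Let $N\ge\kappa=K+1$, and let $\ma G$ be a finite family of framed patterns with
edges in $[N]$. Call a code \emph{rigid} if every realization of every $G\in\ma G$ is
constant on each core of $G$.

\begin{theorem}\label{code}
There are rigid $K$-determined codes in $[q]^N$ of size $\Omega(q^K)$.
\end{theorem}

We first construct the coloring described in the introduction.

\begin{lemma}\label{classes}
There is an integer $a\ge2$ such that the following holds for all large $h$, with
$Q=a^{2h}$. Some set $T\subseteq[Q]^N$ of size $(1-e^{-\Omega(h)})Q^N$ is partitioned
into classes of size $Q^{K+1/2}$ with this property: if a realization in $T$ of some
$G\in\ma G$ maps each core into a single class, then it is constant on each core.
\end{lemma}

\begin{proof}
Take a totally real number field $\F$ of degree $n\ge|\ma G|$, and assign distinct
real embeddings $\sigma_G$ to the patterns. The $n$ embeddings together map $\F$
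densely into $\R^n$. So by Theorem \ref{stress} there is $L\in\F^{N\times\kappa}$,
with any $\kappa$ rows independent, such that for every $G\in\ma G$ the rows of
$\sigma_G(L)$ indexed by the edges of $G$ have a positive stress. Let
$\ma C\subseteq\F^N$ be the column space of $L$.

Let $\Sigma$ consist of the algebraic integers of $\F$ whose coordinates in a fixed
integral basis lie in $[R]$, and put $a=|\Sigma|=R^n$. Write $\ma C$ as the kernel of
a matrix with $N-\kappa$ rows whose entries are algebraic integers. This shows that
$\Sigma^N$ meets at most $c_0a^{N-\kappa}$ cosets of $\ma C$, where $c_0\ge1$ does
not depend on $R$. Fix $R$ so that $a\ge(2c_0)^{12}$.

Put $d=2h$. Identify a word in $[Q]^N$ with a matrix $Y\in\Sigma^{N\times d}$ whose
rows are the symbols of the word. The \emph{syndrome} of $Y$ is the sequence of the
cosets of its columns. Call $Y$ \emph{typical} if each element of $\Sigma^N$ occurs
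among its columns with frequency within $\eta$ of $a^{-N}$. The constant $\eta>0$ is
chosen below. By Hoeffding's inequality, all but an $e^{-\Omega(h)}$ fraction of the
words are typical.

Greedily color the typical words with at most $2^da^{d/4}$ colors, so that distinct
words of the same color differ in more than $d/(4N)$ columns. Group the typical words
by syndrome and color. The number of groups is at most
\[
 (2c_0)^da^{(N-\kappa+1/4)d}\le Q^{N-\kappa+1/3}.
\]
Cut each group into classes of size $Q^{K+1/2}$ and discard the remainders. At most
$Q^{N-1/6}$ words are lost.

Now let $(Y^v)$ be a realization of $G$ as in the statement, and let $(\Omega_i)$ be
the positive stress. Let $y_e^v\in\R^d$ be the image of row $e$ of $Y^v$ under
$\sigma_G$. Let $\xi_e$ be the common value of $y_e^v$ at the two endpoints of $e$.
Write $\langle\cdot,\cdot\rangle$ for the standard inner product divided by $d$. By
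typicality,
\begin{equation}\label{gram}
 \langle y^v_e,y^v_f\rangle=\gamma_{ef}+O(\eta)\quad\text{for every }v,
\end{equation}
where $\gamma_{ef}$ is the mean of $\sigma_G(p_ep_f)$ over $p\in\Sigma^N$. The
implied constants do not depend on $d$ or $\eta$.

The words in a core $V_i$ have the same syndrome. Hence, for $e\in E_i$, the vector
$m_e=\sum_f\Omega_i(e,f)y^v_f$ is the same for all $v\in V_i$. Choosing $v$ to be an
endpoint of $e$ gives
\[
 \langle\xi_e,m_e\rangle=\sum_f\Omega_i(e,f)\gamma_{ef}+O(\eta).
\]
Fix $o\in V_i$. Expanding, and using this identity and \eqref{gram}, we find that
\[
 \ma E_i:=\sum_{e,f\in E_i}\Omega_i(e,f)\langle\xi_e-y^o_e,\xi_f-y^o_f\rangle
 =\sum_{e,f\in E_i}\Omega_i(e,f)\bigl(\langle\xi_e,\xi_f\rangle-\gamma_{ef}\bigr)
 +O(\eta).
\]
Sum over $i$. The terms with $e,f$ disjoint cancel, by the definition of a stress.
The other terms are $O(\eta)$, by \eqref{gram} at a common endpoint. So
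$\sum_i\ma E_i=O(\eta)$.

Each $\ma E_i$ is the average, over the $d$ columns, of a positive semidefinite form
evaluated on a fixed finite set. The nonzero values of these forms are bounded below.
So for small enough $\eta$, all the forms vanish in all but $d/(4N)$ columns.

Consider a column in which they vanish, and let $v\in V_i$. In this column, the
vector $(\xi_e-y^v_e)_{e\in E_i}$ lies in the kernel of $\Omega_i$. It is zero on the
at least $\kappa$ edges at $v$, so it is zero. Since $\sigma_G$ is injective, the
corresponding columns of $Y^v$ and $Y^o$ agree on $E_i$. Their difference lies in
$\ma C$ and has at least $\kappa$ zeros, so they are equal.

Thus $Y^v$ and $Y^o$ differ in at most $d/(4N)$ columns. They have the same color, so
$Y^v=Y^o$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{code}}]
Let $m_0$ be a large constant, and put
$C_m=a^{(2K+1)m_0}\prod_{j=1}^m(1+j^{-2})^2$. These numbers are bounded. For every
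$m\ge0$ we construct a rigid code $X_m\subseteq[a^{2m}]^N$ and a number
$\Delta_m\ge a^m$ with two properties. At most $\Delta_m$ words take any given values
on any given $K$ coordinates, and
\begin{equation}\label{inv}
 \Delta_m\,a^{2mK}\le C_m|X_m| .
\end{equation}

For $m\le m_0$, take a single word and $\Delta_m=a^m$. For $m>m_0$, put
$h=\lceil\sqrt m\rceil$, $Q=a^{2h}$ and $s=Q^{K+1/2}$. Apply Lemma \ref{classes}.
Since $m_0$ is large, $Q^N\le(1+m^{-2})|T|$. Assign to each $x\in X_{m-h}$ an
independent, uniformly random class $T(x)$, and put
\[
 X_m=\{(x,Y):x\in X_{m-h},\ Y\in T(x)\}.
\]
Here $(x,Y)$ is the word with symbols $(x_e,Y_e)$, so $|X_m|=s|X_{m-h}|$.

This code is rigid. Indeed, a realization in $X_m$ projects to one in $X_{m-h}$, so
the first components are constant on each core. The second components of each core
then lie in a single class, and Lemma \ref{classes} shows that they are constant too.

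Fix $K$ coordinates and values on them. The number of words of $X_m$ with these
values is a sum of at most $\Delta_{m-h}$ independent variables in $[0,s]$. Each has
mean at most $sQ^{N-K}/|T|\le(1+m^{-2})Q^{1/2}$. So the total mean is at most
\[
 \mu=(1+m^{-2})\Delta_{m-h}Q^{1/2},
\]
and $\mu\ge a^m$. By Chernoff's inequality, the sum exceeds
$\Delta_m:=(1+m^{-2})\mu$ with probability at most
\[
 \exp\bigl(-\mu/(3m^4s)\bigr)\le\exp\bigl(-a^{m-(2K+1)h}/(3m^4)\bigr).
\]
There are only $\binom NKa^{2mK}$ choices of coordinates and values. For large $m_0$,
some assignment of classes therefore works for all of them. Finally,
\[
 \Delta_ma^{2mK}=(1+m^{-2})^2\,s\,\Delta_{m-h}a^{2(m-h)K}\le C_m|X_m|,
\]
which is \eqref{inv}.

Each word of $X_m$ agrees in $K$ coordinates with at most $\binom NK\Delta_m$ words,
including itself. A greedy choice gives a $K$-determined subcode of size at least
$a^{2mK}/(\binom NKC_m)$. For general $q$, take the largest $m$ with $a^{2m}\le q$.
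\end{proof}

\section{A tight lower bound for $C(N,q,\w)$}

By \eqref{besz} and Section 3, only the lower bounds remain to be proved. For $u=2$
the code $[q]^N$ suffices, so assume $u\ge3$.

\begin{proof}[\textbf{Proof of Theorem \ref{main2}(a)}]
Put $K=k+1$. The condition $2r\ge u$ says that $N>(K-\frac12)(u-1)$. Let $\ma G$
consist of all critical patterns with at least three vertices and with edges in
$[N]$. By Lemma \ref{critical} and Theorem \ref{code}, there is a rigid
$K$-determined code of size $\Omega(q^K)$.

Suppose that no coordinate separates some $u$ distinct words. They realize a pattern
with $N$ edges. This pattern is dense, so it has a critical induced subpattern. If
the subpattern has two vertices, then two distinct words agree in $K$ coordinates.
Otherwise it has a core, and rigidity makes two of the words equal. Both cases are
impossible. So the code is a $u$-perfect hash family, and hence is $\w$-separating.
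\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
If $N>\frac32(u-1)$, apply Theorem \ref{main2}(a) with $k=1$. Suppose now that
$N>2u-2-w_t$. Choose an even $D$ so that Lemma \ref{heavy} applies to all minimal
heavy graphs $H$ with edges in $[N]$. Regard each $H^D$ as a pattern on the
coordinate set $[N]\times[D]$.

Apply Theorem \ref{code} to these patterns, with $K=2D$ and alphabet size
$q_0=\lfloor q^{1/D}\rfloor$. Then read each group of $D$ coordinates as one symbol.
We get a code of length $N$, over at most $q$ symbols, with
$\Omega(q_0^{2D})=\Omega(q^2)$ words. Any two of its words agree in at most one
coordinate.

Suppose that some sets of sizes $w_1,\ldots,w_t$ are not separated. Their words
realize a simple pattern with $N$ edges, in which the last set $W$ is independent.
This pattern is heavy, because $N>2(u-w_t-1)+w_t$. It therefore contains a minimal
heavy graph $H$. So $H^D$ has a realization by distinct words in the original code,
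which contradicts rigidity.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main1} settles the problem for exponent two. For $k\ge2$ and perfect
hash families, we have not decided the cases $u-k<2r<u$. The first of them is
$p_3(5,q)$. We expect the threshold to be independent of $k$.

\begin{conjecture}\label{new}
If $N=k(u-1)+r$ with $k\ge1$ and $1\le r<u/2$, then $p_u(N,q)=o(q^{k+1})$.
\end{conjecture}

A counterexample would require Ruzsa--Szemer\'edi graphs much denser than any now
known. Let $RS(n,\eps)$ be the largest $m$ such that some bipartite graph with parts
of size $n$ is an edge-disjoint union of $m$ induced matchings, each of size at least
$\eps n$. For small fixed $\eps$, it is known that
$n^{\Omega(1/\log\log n)}\le RS(n,\eps)=o(n)$; see \cite{FLN,RS}.

\begin{proposition}
If $RS(n,\eps)=o(n^{1/k})$ for every fixed $\eps>0$, then Conjecture \ref{new} holds
for this $k$.
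\end{proposition}

\begin{proof}
The induction of Section 3 reduces the claim to $(k+1)$-determined codes. Take
disjoint $k$-sets $A,A'$ and a further coordinate $b$. Call $y$ \emph{covered} if
there are codewords $x,x'$ with $x_A=y_A$, $x'_{A'}=y_{A'}$ and $x_b=x'_b\ne y_b$.

Regard each uncovered word $y$ as an edge joining $y_A$ to $y_{A'}$, with color
$y_b$. The $q$ color classes are induced matchings in a bipartite graph with parts of
size $q^k$. If there were $\eps q^{k+1}$ edges, then at least $\eps q/2$ classes
would have size at least $\eps q^k/2$. So by hypothesis only $o(q^{k+1})$ words are
uncovered.

Fix $r$ disjoint triples $(A,A',b)$. In a code of size $\Omega(q^{k+1})$, some word
$y$ is covered for all of them and shares each restriction to a $k$-set with at least
$u$ words. The $2r$ covering words are distinct, since a repeated word would agree
with $y$ in $2k$ coordinates and so equal $y$. Add $u-1-2r$ new words, each agreeing
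with $y$ on $k$ unused coordinates. This uses all $N$ coordinates, so the resulting
$u$ words are not separated.
\end{proof}

For $k\ge2$ and types with $w_t>u/2$, the gap between parts (a) and (c) of Theorem
\ref{main2} can be wider. It would be useful to extend Lemma \ref{heavy} to this
setting. Finally, our codes avoid only configurations in which each coordinate is
used once, so they do not give a counterexample to the Brown--Erd\H{o}s--S\'os
conjecture.

\end{document}
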